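\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Dex}{\mathscr{D}_{\mu,\mathrm{ex}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\symp}{\nabla^\perp}

\begin{document}

\title[Fredholmness for the Generalized SQG Equations]{A Short Proof of Fredholmness for the Generalized Surface Quasi-Geostrophic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized surface quasi-geostrophic equations describe geodesics on the group of exact area-preserving diffeomorphisms of a closed surface. Bauer, Heslin, Misio{\l}ek and Preston proved that, below the critical value of the parameter, the exponential map is non-linear Fredholm of index $0$. We give a short proof based on one inequality: modulo compact operators, the differential of the exponential map is bounded below by a power of the Lipschitz constant of the flow.
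\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 2D Euler equations and the surface quasi-geostrophic (SQG) equation of Constantin, Majda and Tabak \cite{CMT} are the two endpoints of the family
\begin{equation}\label{gsqg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\symp(-\Delta)^{\frac\beta2-1}\theta,\qquad 0\le\beta\le1,
\end{equation}
cf.\ \cite{CCW}. Each of these equations fits into Arnold's picture of hydrodynamics \cite{Arnold}: its particle flows are the geodesics of a right-invariant metric on a group of diffeomorphisms. This is due to Washabaugh \cite{Washabaugh} for $\beta=1$ and to Misio{\l}ek and Vu \cite{MV} in general.

The associated exponential map is Fredholm for the 2D Euler equations \cite{EMP,MP,Shnirelman}, but need not be for SQG \cite{Washabaugh}. Bauer, Heslin, Misio{\l}ek and Preston \cite[Theorem 3.2]{BHMP} proved that it is Fredholm of index $0$ in the $H^s$ topology for all $0\le\beta<1$ and $s>3$. Their proof splits the solution operator of the Jacobi equation by means of the coadjoint representations. One part is estimated from below in $\dot H^{-\beta/2}$, and the estimate is lifted to $\dot H^s$ through commutators of fractional operators. The other part is compact by a H\"older--Zygmund product estimate. The outcome is transferred from regular velocities to $H^s$ velocities by approximation, a step in which the constants must be kept under control.

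The purpose of this note is to reprove their theorem without these estimates. We show that on weakly null sequences the differential of the exponential map is bounded below by $L^{\beta-3}$, where $L$ is the Lipschitz constant of the flow. For a smooth velocity this is read off from a single principal symbol. Both sides of the inequality are continuous in the $H^s$ velocity, so the general case follows at once. No commutator has to be estimated, and no constant other than $L$ has to be tracked.

Several ingredients are borrowed. Discarding a compact term in the Jacobi equation, reducing to smooth data and computing the index by a homotopy all go back to \cite{EMP,MP} and are also used in \cite{BHMP}. The idea of treating the exponential map as an elliptic operator is due to Shnirelman \cite{Shnirelman}, who used paradifferential calculus for the Euler equations on the torus; see also Said \cite{Said} for the positivity of the pulled-back Biot--Savart symbol. What we add is the explicit bound. It involves only first derivatives of the flow, so the classical calculus with smooth symbols suffices even for non-smooth data.

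\section{Preliminaries}

This section contains only standard material, none of it specific to \eqref{gsqg}.

\subsection{Configuration Spaces}
Let $M$ be a closed oriented Riemannian surface with area form $\mu$, and let $\symp f$ be the gradient of $f$ rotated by a right angle. For scalar or $\R^N$-valued functions we put $\ip{f,h}_{H^r}=\ip{(1-\Delta)^rf,h}_{L^2}$. We write $H^r_0$ for the functions in $H^r(M)$ with zero mean on each component of $M$.

For real $r>2$ the $H^r$ diffeomorphisms of $M$ form a topological group $\D^r$, which acts continuously on $H^r(M)$ by $R_\eta f=f\circ\eta$. The flow of a vector field in $C([0,1],H^r)$ is a continuous curve in $\D^r$. For these facts see \cite{BV,IKT}.

Fix $s>3$. The group $\Dex^s\subset\D^s$ of exact area-preserving diffeomorphisms is a Hilbert manifold, and $\symp\colon H_0^{s+1}\to T_e\Dex^s$ is an isomorphism. We embed $M$ in some $\R^N$, dilating the embedding so that it shortens no tangent vector. The inclusion of $\Dex^s$ in $H^s(M,\R^N)$ is then smooth and identifies each tangent space with a closed subspace, cf.\ \cite{EM}.

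We use area preservation in two ways. First,
\begin{equation}\label{natural}
(\symp f)\circ\eta=D\eta\,\symp(f\circ\eta).
\end{equation}
Second, the two singular values of $D\eta(x)$ are reciprocal, so that
\begin{equation}\label{reciprocal}
\norm{D\eta(x)^{-1}}=\norm{D\eta(x)}.
\end{equation}

\subsection{Fredholm Operators}
Let $T\colon X\to Y$ be a bounded operator between infinite-dimensional Hilbert spaces. We call $T$ \emph{semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index $\dim\ker T-\dim\operatorname{coker}T\in\mathbb Z\cup\{-\infty\}$ is then locally constant in the operator norm \cite[Theorem IV.5.17]{Kato}, and $T$ is \emph{Fredholm} if the index is finite. A smooth map is \emph{non-linear Fredholm of index $0$} if its differential at every point is Fredholm of index $0$.

The \emph{essential minimum modulus} of $T$ is
\[
m(T)=\inf\Big\{\liminf_{n\to\infty}\norm{Tf_n}\ :\ \norm{f_n}=1,\ f_n\rightharpoonup0\Big\}.
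\]
Clearly $|m(T)-m(T')|\le\norm{T-T'}$, and $m(T+K)=m(T)$ for compact $K$.

\begin{lemma}\label{modulus}
If $m(T)>0$, then $T$ is semi-Fredholm.
\end{lemma}

\begin{proof}
Choose orthonormal vectors $f_1,f_2,\dots$ with $\norm{Tf_n}<1/n$ for as long as possible. An infinite orthonormal sequence is weakly null, so the process stops. Thus $T$ is bounded below on a closed subspace of finite codimension, which gives both properties.
\end{proof}

\subsection{Principal Symbols}
We use classical pseudodifferential operators on $M$, with scalar or matrix symbols, and only the following facts about them \cite[\S18.1]{Hormander}, \cite{Seeley}.
\begin{enumerate}
\item[(a)] An operator of order $k$ is bounded from $H^{r+k}$ to $H^r$. Principal symbols respect products and $L^2$ adjoints. Every smooth homogeneous function on $T^*M\setminus0$ is a principal symbol, and an operator of order $k$ with zero principal symbol has order $k-1$.
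\item[(b)] For real $k$, the operators $(1-\Delta)^{k/2}$ and $(-\Delta)^{k/2}$, the latter set to zero on $\ker\Delta$, have order $k$ and principal symbol $|\xi|^k$.
\item[(c)] If $Q$ has principal symbol $q$ and $\eta$ is a smooth diffeomorphism, then $R_\eta QR_\eta^{-1}$ has the same order and principal symbol $q\big(\eta(x),\xi\circ D\eta(x)^{-1}\big)$.
\end{enumerate}
They give G{\aa}rding's inequality, which we need in the following form.

\begin{lemma}\label{garding}
Let $S$ be a scalar operator of order $2r$ with real principal symbol $\sigma\ge c|\xi|^{2r}$. If $\norm{f_n}_{H^r}=1$ and $f_n\rightharpoonup0$ in $H^r$, then $\liminf\operatorname{Re}\ip{Sf_n,f_n}_{L^2}\ge c$.
\end{lemma}

\begin{proof}
Let $c'<c$ and let $B$ have principal symbol $(\sigma-c'|\xi|^{2r})^{1/2}$. Then $S-c'(1-\Delta)^r-B^*B$ has order $2r-1$, so it is compact from $H^r$ to $H^{-r}$. Hence $\ip{Sf_n,f_n}_{L^2}=c'+\norm{Bf_n}_{L^2}^2+o(1)$.
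\end{proof}

\section{The Generalized SQG Exponential Maps}

\subsection{Geodesics and the Jacobi Equation}
Write $A=(-\Delta)^{1-\frac\beta2}$ and $A^{-1}=(-\Delta)^{\frac\beta2-1}$. Give $\Dex^s$ the right-invariant weak metric determined by
\begin{equation}\label{metric}
\ip{\symp\psi,\symp\phi}_{\dot H^{-\beta/2}}=\int_M\psi\,A\phi\,d\mu .
\end{equation}
The geodesic $\gamma(t)=\exp_e(tu_0)$ with initial velocity $u_0=\symp\psi_0$ solves \eqref{gsqg} in Lagrangian form:
\begin{equation}\label{geodesic}
\dot\gamma=u\circ\gamma,\qquad u=\symp A^{-1}\theta,\qquad\theta\circ\gamma=\theta_0:=A\psi_0,\qquad\gamma(0)=e.
\end{equation}
Let $\U\subset T_e\Dex^s$ be the set of those $u_0$ whose geodesic exists on $[0,1]$. It is star-shaped about $0$. As in \cite{BHMP}, we take as given the well-posedness theorem of Misio{\l}ek and Vu \cite{MV}; see also \cite{MVY}.

\begin{proposition}[Misio{\l}ek--Vu]\label{smooth exp}
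For $s>3$ and $0\le\beta\le1$, the set $\U$ is open and $\exp_e\colon\U\to\Dex^s$ is smooth.
\end{proposition}

This is what makes it meaningful to ask whether $\exp_e$ is Fredholm. It also holds at $\beta=1$, where Fredholmness can fail, and it is the only result about \eqref{gsqg} that we quote. From now on $0\le\beta<1$.

\begin{lemma}\label{smooth data}
If $u_0\in\U$ is smooth, then $\gamma\in C([0,1],\D^r)$ for every $r\ge s$.
\end{lemma}

\begin{proof}
This holds for $r=s$. If it holds for $r$, then $\theta=\theta_0\circ\gamma^{-1}$ lies in $C([0,1],H^r)$, so $u$ lies in $C([0,1],H^{r+1-\beta})$. Since $\gamma$ is the flow of $u$, the claim holds for $r+1-\beta$. Now iterate.
\end{proof}

For smooth $u_0\in\U$ and $t\in[0,1]$ put
\[
G_t=R_{\gamma(t)}A^{-1}R_{\gamma(t)}^{-1}.
\]
By Lemma \ref{smooth data}, for each $r\ge0$ the operators $G_t\colon H^r\to H^{r+2-\beta}$ are uniformly bounded and strongly continuous in $t$.

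\begin{lemma}\label{jacobi}
Let $u_0\in\U$ be smooth and let $\psi\in H_0^{s+1}$. Write the Jacobi field $J(t)=t\,d\exp_e(tu_0)\symp\psi$ as $J=D\gamma\,v$. Then
\[
\partial_tv=\symp G_t\big(A\psi-d\theta_0(v)\big),\qquad v(0)=0.
\]
\end{lemma}

\begin{proof}
Let $\gamma_\varepsilon,u_\varepsilon,\theta_\varepsilon$ solve \eqref{geodesic} with initial velocity $u_0+\varepsilon\symp\psi$. Write $\delta=\partial_\varepsilon|_{\varepsilon=0}$, so that $J=\delta\gamma$. By Proposition \ref{smooth exp}, $\gamma_\varepsilon(t)$ is smooth in $(\varepsilon,t)$ with values in the $C^1$ diffeomorphisms. Also $A\psi\in H^{s-1}\subset C^1$. Hence $u_\varepsilon$ and $\theta_\varepsilon$ are $C^1$ in $(\varepsilon,t,x)$, and the chain rule applies.

Varying $\theta_\varepsilon\circ\gamma_\varepsilon=\theta_0+\varepsilon A\psi$ and using $d\theta(D\gamma\,v)=d\theta_0(v)$, we get
\[
\delta\theta\circ\gamma=A\psi-d\theta_0(v).
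\]
Differentiating the flow equation in $\varepsilon$ and in $x$ gives, in local coordinates,
\[
\partial_tJ=(Du\circ\gamma)J+\delta u\circ\gamma,\qquad\partial_tD\gamma=(Du\circ\gamma)D\gamma .
\]
Therefore $D\gamma\,\partial_tv=\delta u\circ\gamma$. Finally $\delta u=\symp A^{-1}\delta\theta$, so \eqref{natural} gives $\delta u\circ\gamma=D\gamma\,\symp G_t(\delta\theta\circ\gamma)$.
\end{proof}

\subsection{Fredholm Properties}
We can now prove the main theorem of \cite{BHMP}.

\begin{theorem}\label{main}
Let $s>3$ and $0\le\beta<1$. Then the exponential map $\exp_e\colon\U\to\Dex^s$ of the metric \eqref{metric} is non-linear Fredholm of index $0$.
\end{theorem}

For $u_0\in\U$ with geodesic $\gamma$, set
\[
E(u_0)=d\exp_e(u_0)\circ\symp\colon H_0^{s+1}\to H^s(M,\R^N),\qquad L(u_0)=\max_{[0,1]\times M}\norm{D\gamma}.
\]
The theorem will follow from the next inequality.

\begin{proposition}\label{bound}
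For every $u_0\in\U$ we have $m\big(E(u_0)\big)\ge L(u_0)^{\beta-3}$.
\end{proposition}

\begin{proof}
Both sides are continuous in $u_0\in\U$, by Proposition \ref{smooth exp} and the embedding $H^s\subset C^1$. We may therefore assume that $u_0$ is smooth. Write $L=L(u_0)$. Integrating the equation in Lemma \ref{jacobi} gives
\[
E(u_0)\psi=\int_0^1P_t\psi\,dt-K\psi,
\]
where
\[
P_t=D\gamma(1)\,\symp G_tA,\qquad K\psi=D\gamma(1)\int_0^1\symp G_t\big(d\theta_0(v(t))\big)\,dt.
\]
Proposition \ref{smooth exp} and Lemma \ref{smooth data} give $\sup_t\norm{v(t)}_{H^s}\le C\norm{\psi}_{H^{s+1}}$. Since $\symp G_t$ gains $1-\beta>0$ derivatives, $K$ is bounded into $H^{s+1-\beta}$. Hence it is compact into $H^s$ and does not affect $m$.

By (a)--(c), $P_t$ has order $1$ and principal symbol
\[
i\,a_t(x,\xi)\,D\gamma(1,x)\xi^\perp,\qquad a_t(x,\xi)=\bigg(\frac{|\xi|}{|\xi\circ D\gamma(t,x)^{-1}|}\bigg)^{2-\beta}.
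\]
Here $\xi^\perp$ is the vector dual to $\xi$, rotated by a right angle. By \eqref{reciprocal} and the choice of embedding,
\[
a_t\ge L^{\beta-2}\qquad\text{and}\qquad|D\gamma(1)\xi^\perp|_{\R^N}\ge L^{-1}|\xi|.
\]
So for any $t,\tau\in[0,1]$ the scalar operator $P_\tau^*(1-\Delta)^sP_t$ has principal symbol
\[
a_ta_\tau\,|D\gamma(1)\xi^\perp|_{\R^N}^2\,|\xi|^{2s}\ \ge\ L^{2(\beta-3)}|\xi|^{2s+2}.
\]

Let $\psi_n$ be a weakly null sequence of unit vectors in $H_0^{s+1}$. By Lemma \ref{garding}, $\liminf\ip{P_t\psi_n,P_\tau\psi_n}_{H^s}\ge L^{2(\beta-3)}$ for each pair $(t,\tau)$. These inner products are bounded uniformly in $n$, $t$ and $\tau$, so Fatou's lemma yields
\[
\liminf_{n\to\infty}\Big\lVert\int_0^1P_t\psi_n\,dt\Big\rVert_{H^s}^2
=\liminf_{n\to\infty}\int_0^1\!\!\int_0^1\ip{P_t\psi_n,P_\tau\psi_n}_{H^s}\,dt\,d\tau\ \ge\ L^{2(\beta-3)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
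By Proposition \ref{bound} and Lemma \ref{modulus}, $d\exp_e(u_0)$ is semi-Fredholm for every $u_0\in\U$. In local charts it depends continuously on $u_0$, so its index is locally constant. The set $\U$ is connected and $d\exp_e(0)$ is the identity, so the index is $0$ everywhere.
\end{proof}

The assumption $\beta<1$ entered only through the gain of $1-\beta$ derivatives, once in Lemma \ref{smooth data} and once in the compactness of $K$. At $\beta=1$ the operator $K$ has the same order as $P_t$, and the example in \cite{Washabaugh} shows that it cannot be discarded. It would be natural to include it in the symbol and to look for a pointwise criterion deciding along which SQG geodesics Fredholmness fails.

\end{document}
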